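\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Level sets of $s$-minimal functions]
{Level sets of $s$-minimal functions:\\ a proof by first variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bucur, Dipierro, Lombardini and Valdinoci characterises the
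functions of least $W^{s,1}$-seminorm as those whose level sets minimise the
fractional perimeter.

We give a short proof of this theorem, for every level and for arbitrary
measurable external data. A level set~$E$ of a minimiser~$u$ is compared with
another set~$F$ by varying~$u$ in the direction~$\chi_F-\chi_E$. The only tools
are Fatou's Lemma, dominated convergence and the Fubini--Tonelli Theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bombieri, De Giorgi and Giusti~\cite{BDG} proved that the level sets of a
function of least gradient minimise the perimeter. The fractional version of
this fact, together with its converse, is due to Bucur, Dipierro, Lombardini
and Valdinoci~\cite{BDLV}. It allows one to pass freely between the
{\em functions} minimising the $W^{s,1}$-seminorm and the nonlocal minimal
{\em sets} of Caffarelli, Roquejoffre and Savin~\cite{CRS}.
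\medskip

The proof in~\cite{BDLV} adapts the classical one. The purpose of this note is
to show that nonlocality offers a more direct route, in three steps:
\begin{enumerate}
\item {\em First variation:} a level set~$E$ of a minimiser~$u$ is minimal as
soon as its perimeter is finite, as one sees from the
competitor~$u+t(\chi_F-\chi_E)$;
\item {\em Finiteness:} the first step applies to almost every level and gives
a uniform perimeter bound, hence it applies to every level;
\item {\em Converse:} minimality of the level sets, integrated over the levels,
gives minimality of the function.
\end{enumerate}

\subsection{The two minimisation problems, and their equivalence}

We work in the setting of~\cite{BDLV}. Let~$s\in(0,1)$ and
let~$\Omega\subset\R^n$ be open and bounded, with Lipschitz boundary. All sets
and functions are measurable. We write~$\Co\Omega:=\R^n\setminus\Omega$
and~$Q:=\R^{2n}\setminus(\Co\Omega)^2$, and we abbreviate
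\[
Df(x,y):=f(x)-f(y)\qquad\mbox{and}\qquad
d\mu:=\frac{dx\,dy}{2\,|x-y|^{n+s}}.
\]
The space~$\W^s(\Omega)$ consists of the functions~$u\colon\R^n\to\R$ with
$u|_\Omega\in W^{s,1}(\Omega)$, that is,
\[
\|u\|_{W^{s,1}(\Omega)}:=\int_\Omega|u|\,dx+2\int_{\Omega^2}|Du|\,d\mu<+\infty.
\]
No integrability is required outside~$\Omega$. A {\em competitor} for~$u$ is a
function~$v\in\W^s(\Omega)$ which agrees with~$u$ almost everywhere
in~$\Co\Omega$.

\begin{definition}\label{DEF:fun}
A function~$u\in\W^s(\Omega)$ is $s$-minimal in~$\Omega$ if all its
competitors~$v$ satisfy
\begin{equation}\label{MIN}
\int_Q\big(|Du|-|Dv|\big)\,d\mu\le0.
\end{equation}
\end{definition}

The integral in~\eqref{MIN} is known to converge absolutely. This follows by
taking~$f:=v-u$ in the fractional Hardy inequality
\begin{equation}\label{HARDY}
\int_\Omega\int_{\Co\Omega}\frac{|f(x)|}{|x-y|^{n+s}}\,dy\,dx
\le C(n,s,\Omega)\,\|f\|_{W^{s,1}(\Omega)}
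\qquad\mbox{for all }f\in W^{s,1}(\Omega),
\end{equation}
see~\cite[formula~(17)]{Dyda} and~\cite[Corollary~D.1.5]{Lom}. We
recall~\eqref{HARDY} only to explain why the definition is meaningful: our
arguments do not use it.

\begin{definition}\label{DEF:set}
The $s$-perimeter of~$E\subset\R^n$ in~$\Omega$ is
\[
\Per_s(E,\Omega):=\int_Q|D\chi_E|\,d\mu.
\]
The set~$E$ is $s$-minimal in~$\Omega$ if this quantity is finite and
$\Per_s(E,\Omega)\le\Per_s(F,\Omega)$ whenever
$F\setminus\Omega=E\setminus\Omega$.
\end{definition}

The result that we prove is~\cite[Theorem~1.3]{BDLV}.

\begin{theorem}\label{MAIN}
Let~$u\in\W^s(\Omega)$.
\begin{itemize}
\item[(i)] If~$u$ is $s$-minimal in~$\Omega$, then so is the
set~$\{u\ge\lambda\}$, for every~$\lambda\in\R$.
\item[(ii)] If the set~$\{u\ge\lambda\}$ is $s$-minimal in~$\Omega$ for almost
every~$\lambda\in\R$, then so is~$u$.
\end{itemize}
\end{theorem}

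It has~\cite[Theorem~1.4]{BDLV} as an immediate consequence:

\begin{corollary}\label{COR}
If~$E$ is an $s$-minimal set in~$\Omega$, then
$\Per_s(E,\Omega)\le\int_Q|Dv|\,d\mu$ for every competitor~$v$ for~$\chi_E$.
\end{corollary}

\subsection{Comparison with earlier arguments}

Most of the work in~\cite[Section~2]{BDLV} goes into part~(i). There, a
renormalised energy is introduced and, by a co-area formula, is split between
the positive and negative parts of a function. This shows that rescaled
truncations of~$u$ are $s$-minimal. The truncations converge
to~$\chi_{\{u\ge\lambda\}}$, and one concludes by a stability theorem for
minimisers with varying external data and a convergence lemma for their tails.
Here this chain is replaced by Lemma~\ref{KEY}, in which minimality is used
only for~$u$ itself and the external datum stays fixed. The argument is not
available for the classical perimeter, see Remark~\ref{LOCAL}.

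Another route to~(i) is through calibrations, for which
see~\cite{Cabre, Pagliari} and, in the classical case, \cite{Gorny}. Since
$D\chi_{\{u\ge\lambda\}}$ has the sign of~$Du$ wherever it is not zero, a field
which calibrates~$u$ also calibrates its level sets of finite perimeter. The
field must first be produced, however. This is done in~\cite{BDLMV} by
$(s,p)$-harmonic approximation, under conditions on the tail of the datum, and
in~\cite[Proposition~2.17]{Linear} for minimisers in the energy space. We use
the same observation on signs, but need no such field.

On finite graphs, the link between level sets of total variation minimisers and
minimum cuts is classical, see~\cite{CD}, and it can be obtained by shifting a
minimiser by a small constant on a set of vertices, as
in~\cite[Lemma~A.2]{Zhang}. Lemma~\ref{KEY} is a continuum relative of that
device.

The other steps rest on known ideas, which we prove in the form needed. The
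fractional co-area formula goes back to~\cite{Visintin}. Bounding the perimeter
by emptying~$\Omega$ and applying Fatou's Lemma appears in the proof
of~\cite[Theorem~2.11]{BDLV}. Almost every level is treated first also
in~\cite[Section~4]{DNVV}, where the remaining levels are reached through a
closure theorem for minimisers. Finally, the idea for part~(ii) is that
of~\cite[Proposition~2.12]{BDLV}; we only free it from the renormalised energy
and from~\eqref{HARDY}.

\subsection{Organisation of the paper}

Section~\ref{SEC:direct} proves Theorem~\ref{MAIN}(i), and
Section~\ref{SEC:converse} proves Theorem~\ref{MAIN}(ii) and
Corollary~\ref{COR}. Two comments on the scope of the method, not needed for
the proofs, are placed in an appendix.

\section{Variations along level sets, and proof of
Theorem~\ref{MAIN}(i)}\label{SEC:direct}

The regularity of~$\Omega$ enters only through the standard fact that
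\begin{equation}\label{FIN}
m:=\mu(Q\setminus\Omega^2)
=\int_\Omega\int_{\Co\Omega}\frac{dy\,dx}{|x-y|^{n+s}}<+\infty.
\end{equation}
Indeed, the inner integral is at most~$C\dist(x,\partial\Omega)^{-s}$. This is
integrable, because~$s<1$ and the points of~$\Omega$ within distance~$r$ of the
Lipschitz boundary fill a volume at most~$Cr$. From~\eqref{FIN} we see that
\begin{equation}\label{BDD}
\mbox{a bounded function~$f$ lies in~$\W^s(\Omega)$ if and only if }
Df\in L^1(Q,\mu).
\end{equation}
We will also use the identity
\begin{equation}\label{CAKE}
|a-b|=\int_\R\big|\chi_{[\lambda,+\infty)}(a)-\chi_{[\lambda,+\infty)}(b)\big|
\,d\lambda\qquad\mbox{for all }a,b\in\R.
\end{equation}

The main point is the next lemma. Lowering~$u$ by~$t$ on a level set~$E$ saves,
to first order, the energy~$t\Per_s(E,\Omega)$, while raising it by~$t$ on any
set~$F$ costs at most~$t\Per_s(F,\Omega)$.

\begin{lemma}\label{KEY}
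Let~$u$ be $s$-minimal in~$\Omega$, let~$\lambda\in\R$
and~$E:=\{u\ge\lambda\}$. If~$\Per_s(E,\Omega)<+\infty$, then~$E$ is
$s$-minimal in~$\Omega$.
\end{lemma}

\begin{proof}
Let~$F\setminus\Omega=E\setminus\Omega$. We may assume
that~$\Per_s(F,\Omega)<+\infty$. Then, by~\eqref{BDD}, the function
$u+t(\chi_F-\chi_E)$ is a competitor for~$u$ for all~$t>0$. By~\eqref{MIN} and
the triangle inequality,
\begin{equation}\label{VAR}
0\le\int_Q\frac{|Du-tD\chi_E+tD\chi_F|-|Du|}{t}\,d\mu
\le\Per_s(F,\Omega)+\int_Q\frac{|Du-tD\chi_E|-|Du|}{t}\,d\mu.
\end{equation}
The last integrand is bounded in absolute value by~$|D\chi_E|\in L^1(Q,\mu)$.
If~$x\in E$ and~$y\notin E$, then~$u(x)\ge\lambda>u(y)$, and this integrand
equals~$-1$, both at~$(x,y)$ and at~$(y,x)$, as soon as~$t\le u(x)-u(y)$. At
all other pairs it vanishes. Hence it converges pointwise to~$-|D\chi_E|$
as~$t\searrow0$, and dominated convergence in~\eqref{VAR} gives
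\[
0\le\Per_s(F,\Omega)-\Per_s(E,\Omega).\qedhere
\]
\end{proof}

It remains to check that the lemma applies at every level.

\begin{proof}[Proof of Theorem~\ref{MAIN}(i)]
Let~$E_\lambda:=\{u\ge\lambda\}$. By~\eqref{CAKE} and Tonelli's Theorem,
\[
\int_\R\int_{\Omega^2}|D\chi_{E_\lambda}|\,d\mu\,d\lambda
=\int_{\Omega^2}|Du|\,d\mu<+\infty.
\]
Thus, recalling~\eqref{FIN}, we have~$\Per_s(E_\lambda,\Omega)<+\infty$ for
almost every~$\lambda$. For these levels, Lemma~\ref{KEY} yields
\begin{equation}\label{UNIF}
\Per_s(E_\lambda,\Omega)\le\Per_s(E_\lambda\setminus\Omega,\Omega)\le m.
\end{equation}
Now let~$\lambda\in\R$ be arbitrary, and choose
levels~$\lambda_k\nearrow\lambda$ at which~\eqref{UNIF} holds. Since
$\chi_{E_{\lambda_k}}\to\chi_{E_\lambda}$ at every point, Fatou's Lemma
gives~$\Per_s(E_\lambda,\Omega)\le m$. By Lemma~\ref{KEY}, the set~$E_\lambda$
is $s$-minimal.
\end{proof}

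\section{Integration over the levels, and proofs of Theorem~\ref{MAIN}(ii) and
Corollary~\ref{COR}}\label{SEC:converse}

For bounded perturbations the converse is an exchange of integrals, and the
general case follows by convexity.

\begin{proof}[Proof of Theorem~\ref{MAIN}(ii)]
Let~$v=u+\psi$ be a competitor for~$u$ and let~$h:=|Du|-|Dv|$. Changing~$v$ on
a null set, we may assume that~$\psi=0$ everywhere in~$\Co\Omega$.

Suppose first that~$\psi$ is bounded. Let
\[
E_\lambda:=\{u\ge\lambda\},\qquad F_\lambda:=\{v\ge\lambda\}
\qquad\mbox{and}\qquad
g_\lambda:=|D\chi_{E_\lambda}|-|D\chi_{F_\lambda}|.
\]
Note that $|g_\lambda(x,y)|\le|\chi_{E_\lambda}(x)-\chi_{F_\lambda}(x)|
+|\chi_{E_\lambda}(y)-\chi_{F_\lambda}(y)|$. By~\eqref{CAKE}, we
have~$\int_\R g_\lambda\,d\lambda=h$, as well as the two bounds
\[
\int_\R|g_\lambda|\,d\lambda\le|Du|+|Dv|
\qquad\mbox{and}\qquad
\int_\R|g_\lambda(x,y)|\,d\lambda\le|\psi(x)|+|\psi(y)|.
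\]
The first bound is $\mu$-integrable on~$\Omega^2$, and the second
on~$Q\setminus\Omega^2$, by~\eqref{FIN}. So Fubini's Theorem applies. As
$F_\lambda\setminus\Omega=E_\lambda\setminus\Omega$ and almost
every~$E_\lambda$ is $s$-minimal, we obtain
\begin{equation}\label{FUB}
\int_Q\big(|Du|-|Dv|\big)\,d\mu
=\int_\R\big(\Per_s(E_\lambda,\Omega)-\Per_s(F_\lambda,\Omega)\big)\,d\lambda
\le0.
\end{equation}

For a general~$\psi$, let~$\psi_k:=\max\{-k,\min\{\psi,k\}\}$. Set
$\theta_k:=D\psi_k/D\psi$ where~$D\psi\ne0$, and~$\theta_k:=1$ elsewhere.
Then~$0\le\theta_k\le1$, $\theta_k\to1$ pointwise,
and~$\psi_k\in\W^s(\Omega)$. Since
$D(u+\psi_k)=(1-\theta_k)Du+\theta_kDv$, we have
\[
\theta_kh\le|Du|-|D(u+\psi_k)|.
\]
Also, $|\theta_kh|\le|D\psi_k|\in L^1(Q,\mu)$, by~\eqref{BDD}.
Hence~\eqref{FUB}, applied to the competitor~$u+\psi_k$, gives
$\int_Q\theta_kh\,d\mu\le0$. Writing~$h^\pm:=\max\{\pm h,0\}$, we conclude by
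Fatou's Lemma that
\begin{equation}\label{PM}
\int_Qh^+\,d\mu\le\liminf_{k\to+\infty}\int_Q\theta_kh^+\,d\mu
\le\liminf_{k\to+\infty}\int_Q\theta_kh^-\,d\mu\le\int_Qh^-\,d\mu,
\end{equation}
which is~\eqref{MIN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
By~\eqref{BDD}, we have~$\chi_E\in\W^s(\Omega)$. The level sets of~$\chi_E$
are~$\R^n$, $E$ and~$\varnothing$, all of which are $s$-minimal. By
Theorem~\ref{MAIN}(ii), inequality~\eqref{MIN} holds with~$u:=\chi_E$, and this
is the claim.
\end{proof}

\appendix
\section{Remarks on the method}

\begin{remark}\label{LOCAL}
The proof of Lemma~\ref{KEY} relies on nonlocality. If~$u$ is smooth
and~$E=\{u\ge\lambda\}$ has finite classical perimeter, then the distributional
gradients of~$u$ and~$\chi_E$ are mutually singular, so that
\[
|\nabla(u-t\chi_E)|=|\nabla u|+t\,|\nabla\chi_E|
\]
as measures. Lowering~$u$ on~$E$ thus {\em increases} the classical energy. In
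the fractional case, the perimeter of~$E$ is carried by pairs of points at
which~$u$ already takes different values, and lowering~$u$ slightly on~$E$
brings these values closer together.
\end{remark}

\begin{remark}
Sections~\ref{SEC:direct} and~\ref{SEC:converse} use nothing about the kernel,
or about~$\partial\Omega$, beyond~\eqref{FIN}. Therefore Theorem~\ref{MAIN}
holds, with the same proof, for every bounded measurable set~$\Omega$ and every
measure $d\mu=K(x,y)\,dx\,dy$ with~$K\colon\R^{2n}\to[0,+\infty)$
and~$\mu(Q\setminus\Omega^2)<+\infty$. As~\eqref{HARDY} need not be available
in this generality, one reads~\eqref{MIN} as the inequality
$\int_Qh^+\,d\mu\le\int_Qh^-\,d\mu$ obtained in~\eqref{PM}.
\end{remark}

\end{document}
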